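\documentclass[11pt]{article}
\usepackage[height=22cm,width=16cm,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\BS}{BS}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title{Ergodic magnetic lines for a single closed wire}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a Jordan curve of Hausdorff dimension one in $\bR^3$ such that the magnetic field of a steady current through it is ergodic with respect to volume. Almost every magnetic line is then dense in space. This answers, for continuous wires, a question going back to Ulam. The curve is not claimed to be smooth or rectifiable.
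\end{abstract}

\section{Introduction and results}

A unit current through a smooth closed curve $W\subset\bR^3$ generates the magnetic field
\begin{equation}\label{eq:BS}
B(x)=\oint_W dy\times G(x-y),\qquad G(x):=\frac{x}{4\pi|x|^3}.
\end{equation}
Its \emph{lines} are the solutions of $\dot x=B(x)$ in $\bR^3\setminus W$, and their flow $\phi_t$ preserves volume. If $W$ is a circle, every line except the axis is closed. Can the lines of another wire be ergodic? Can even one line be dense in an open set? The problem goes back to Ulam's questions on the topology and ergodic behaviour of magnetic lines \cite[Ch.~VII]{Ul}. It is difficult because $B$ is harmonic off the wire, so that it admits no local perturbations.

We show that both answers are positive for continuous wires. There is a Jordan curve of Hausdorff dimension one whose magnetic flow is ergodic on all of $\bR^3\setminus W$. The field is uniquely determined by the curve through Maxwell's equations, and it is a limit of the integrals \eqref{eq:BS} over smooth curves converging to $W$. It can be taken as close as we like, in $L^1_{\rm loc}$, to the field of any given smooth wire. Our construction gives no bound on the length of $W$, and we do not settle the question for smooth or rectifiable wires.

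The following results are closest to ours.
\begin{itemize}
\item It is classical that magnetic lines need not close up, and that a circular current together with a straight one produces lines which are dense in tori; see \cite{Sl,Mc} and the recent account \cite{FGS}.
\item Wires with chaotic lines were found by Aguirre and Peralta-Salas \cite{AP}, and integrability is studied in \cite{AGP}. Horseshoes of this kind do not yield a line that is dense in an open set.
\item Enciso and Peralta-Salas \cite{EP} treated Ulam's companion question on the knot types of closed lines.
\item Ergodic volume-preserving flows exist on compact manifolds of dimension at least three \cite{HPT}. Viewed as magnetic fields, however, general divergence-free fields require currents spread over a volume.
\end{itemize}
We know of no earlier wire, of any regularity, for which a line has been shown to be dense in an open set.

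Several classical ideas enter the proof. The theorem is in the spirit of Oxtoby and Ulam \cite{OU}, and it is proved by successive approximation as in \cite{AK}. We approximate a return map by a cyclic permutation of cells, following Halmos and Lax \cite{Ha,La}. We realize that permutation with thin solenoids, whose ends act as magnetic charges as in Dirac's string \cite{Di}. Finally, we intercept all recurrent lines on finitely many small discs, in the manner of Wilson's plugs \cite{Wi}. This last step confines the successive modifications to sets which shrink to a curve.

Section~\ref{Sect:Fields} provides these building blocks. The main theorem is formulated and proved in Section~\ref{Sect:Erg}, and Section~\ref{Sect:Concl} discusses what remains open.

\section{Fields of wires, tubes and discs}\label{Sect:Fields}

We begin by saying what the field of a non-smooth wire is.

\begin{defin}\label{def:field}
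Let $W\subset\bR^3$ be an oriented Jordan curve of two-dimensional Hausdorff measure zero. A {\bf magnetic field of $W$} is a vector field $B\in L^1_{\rm loc}(\bR^3)$, smooth off $W$, such that
\begin{enumerate}
\item $\dv B=0$ on $\bR^3$ in the sense of distributions,
\item the circulation of $B$ along each loop in $\bR^3\setminus W$ is the linking number of the loop with $W$,
\item $B(x)\to0$ as $|x|\to\infty$.
\end{enumerate}
\end{defin}

For smooth $W$ the field \eqref{eq:BS} has these properties. The first one rules out magnetic charges on the wire.

\begin{lem}\label{unique}
Such a curve has at most one magnetic field.
\end{lem}

\begin{proof}
The difference $X$ of two such fields equals $\nabla u$ for a smooth function $u$ on $\bR^3\setminus W$. Almost every straight line parallel to a coordinate axis misses $W$. Integrating along these lines from a distant plane shows that $u\in L^1_{\rm loc}(\bR^3)$ and that $X$ is its distributional gradient. Hence $u$ is harmonic on $\bR^3$, and $X=0$ by Liouville's theorem.
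\end{proof}

A \emph{system} $\Gamma$ is a finite union of disjoint smooth oriented Jordan curves, each carrying a unit current. Its field is $B=\nabla\Omega$ with a potential $\Omega:\bR^3\setminus\Gamma\to\bR/\bZ$. Off any union of surfaces spanning the curves, $\Omega$ has a real-valued lift.

For a compactly supported vector measure $J$ write $\BS(J)(x):=\int dJ(y)\times G(x-y)$. We will use the Helmholtz decomposition of a compactly supported field $F$,
\begin{equation}\label{eq:Helm}
\BS(\curl F)=F-G*\dv F,
\end{equation}
and the following consequence of $G\in L^1_{\rm loc}$.
\begin{itemize}
\item[(C)] If measures of uniformly bounded mass and support converge weakly, then their convolutions with $G$ converge in $L^1_{\rm loc}$. They converge uniformly on every set that stays at a positive distance from the supports.
\end{itemize}
A curve $x:\bR\to\bR^3$ is \emph{recurrent} if each of its points is a limit point both for $t\to\infty$ and for $t\to-\infty$.

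\begin{lem}\label{recurrence}
Almost every line of a system is defined for all times and recurrent.
\end{lem}

\begin{proof}
At a small distance $r$ from $\Gamma$, the field is azimuthal up to an error $O(|\log r|)$; see \cite[Ch.~2]{Sa}. At infinity it is $O(|x|^{-3})$. So the absolute flux through the boundary of the region $\{\dist(x,\Gamma)\ge r,\ |x|\le1/r\}$ tends to zero with $r$.

Let $w>0$ be smooth and integrable. The local flow of $B/w$ preserves $w\,dx$, and the points which leave the region within unit time have measure at most that flux. Hence this flow is complete almost everywhere, and Poincar\'e's recurrence theorem applies. The flow of $B$ has the same orbits, and it is complete along the recurrent ones.
\end{proof}

The next lemma lets us work with systems instead of single curves.

\begin{lem}\label{joining}
Let a system consist of a curve $W$ and finitely many circles. Join each circle to $W$ by an arc, the arcs being disjoint and meeting the system only at their ends. Then the oriented band sums along these arcs are smooth Jordan curves whose fields converge to that of the system as the bands become thin. The convergence is in $L^1_{\rm loc}$ and uniform outside any neighbourhood of the arcs. Off the bands, the difference of the fields has a real potential.
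\end{lem}

\begin{proof}
The difference is the field of the boundaries of the bands. These currents have bounded mass and converge weakly to zero, so (C) applies.
\end{proof}

A \emph{family of tubes} consists of finitely many disjoint polygonal arcs $\alpha_j$ from $p_j$ to $q_j$, of lengths $\ell_j$, together with fluxes $\Phi_j>0$. With $\langle\ell\rangle:=\ell+\sqrt\ell$, its \emph{Coulomb field} and its \emph{cost} are
\[
E(x):=\sum_j\Phi_j\big(G(x-q_j)-G(x-p_j)\big)\qquad\text{and}\qquad\sum_j\Phi_j\langle\ell_j\rangle .
\]
Thus $E$ has sinks at the $p_j$ and sources at the $q_j$.

\begin{lem}\label{tubes}
For every family of tubes there is a sequence of systems of circles, disjoint from a given system, with the following properties. The radii of the circles and their distances from the arcs tend to zero. Their fields $X_M$ converge to $E$ uniformly outside any neighbourhood of the arcs. For every ball $D$,
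\[
\limsup_{M\to\infty}\norm{X_M}_{L^1(D)}\le C_D\sum_j\Phi_j\langle\ell_j\rangle ,
\]
where $C_D$ depends only on $D$.
\end{lem}

\begin{proof}
Direct integration gives $\norm{G(\cdot-q)-G(\cdot-p)}_{L^1(D)}\le C_D|p-q|^{1/2}$. Since Coulomb fields telescope along a polygon, it suffices to treat one segment, of length $\ell$, direction $e$ and flux $\Phi$, and to prove the uniform convergence together with $\limsup\norm{X_M-E}_{L^1(D)}\le\Phi\ell$.

Place $M$ coaxial circles of radius $a$ along the segment, with spacing $h=\ell/M$ and $\pi a^2=\Phi h$. Note that $h/a\to0$. The sum of the measures $e\,dA$ on their spanning discs converges weakly to $\Phi e\,ds$ on the segment. By \eqref{eq:Helm} this gives the uniform convergence.

Averaging the circles over the translations by $te$, $0\le t\le h$, gives the current $\curl F$, where $F=e/h$ on a solid cylinder and $F=0$ elsewhere. We have $\norm{F}_1=\Phi\ell$, and $-G*\dv F\to E$ in $L^1(D)$ by (C).

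It remains to estimate the effect of the averaging. Let $b$ be the field of the unit circle, and put
\[
\omega(s):=\sup_{|t|\le s}\norm{b(\cdot-te)-b}_{L^1(\bR^3)} .
\]
Then $\omega(s)\to0$ as $s\to0$, because $b\in L^1_{\rm loc}$ and $\nabla b=O(|x|^{-4})$ at infinity. By scaling,
\[
\norm{X_M-\BS(\curl F)}_1\le Ma^2\omega(h/a)=\frac{\Phi\ell}{\pi}\,\omega(h/a)\longrightarrow0 .
\]
Finally, arbitrarily small translations make all the curves disjoint.
\end{proof}

A \emph{section} of a system is a finite union $S$ of disjoint smooth closed discs, each lying in a level set of $\Omega$ and containing no zero of $B$. Put $\nu:=B/|B|$ on $S$, and use coordinates $x=y+s\nu(y)$ with $y\in S$ and $s$ small. For $0\le\psi\in C_c^\infty(S\setminus\partial S)$ and small $d>0$ define
\[
E_d(x):=\int_S\psi(y)\big(G(x-y-d\nu)-G(x-y+d\nu)\big)\,dA(y).
\]
This is the field of a capacitor with plates at $s=\pm d$. Writing the volume element as $j(y,s)\,dA\,ds$, we also put
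\[
F_d:=\psi(y)\,j(y,s)^{-1}\,\mathbf 1_{\{|s|<d\}}\,\nabla s .
\]

\begin{lem}\label{plates}
We have $E_d=-F_d+O(d^{1/3})$ uniformly off the plates.
\end{lem}

\begin{proof}
By construction $E_d=-G*\dv F_d$, so $E_d+F_d=\BS(\curl F_d)$. The field $\curl F_d=\mathbf 1_{\{|s|<d\}}\nabla(\psi/j)\times\nabla s$ is uniformly bounded, and its support has volume $O(d)$. The integral of $|G|$ over any set of volume $O(d)$ is $O(d^{1/3})$.
\end{proof}

We now formulate a robust way of saying that all recurrent lines visit a given set. A \emph{$\tau$-line} of a curl-free field $X$ is a solution $x:\bR\to\bR^3$ of $\dot x=(X+\nabla u)(x)$. Here $u$ is any smooth real function, defined near the closure of the curve, with $|\nabla u|\le\tau$ along the curve. Since a potential increases strictly along nonconstant gradient lines, we have:
\begin{itemize}
\item[(G)] No half of a nonconstant recurrent $\tau$-line lies in a closed set near which $X$ has a real potential.
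\end{itemize}

\begin{defin}
Let $B$ be the field of a system $\Gamma$, and let $N\supset\Gamma$ be bounded and open. We say that $N$ {\bf catches} $B$ if, for some $\tau>0$, every nonconstant recurrent $\tau$-line of $B$ meets $N$.

The field $B'$ of another system in $N$ is a {\bf $\kappa$-perturbation of $B$ in $N$} if $B'-B$ has a real potential near $\bR^3\setminus N$ and
\[
\norm{B'-B}_{L^1(N)}+\sup_{\bR^3\setminus N}|B'-B|<\kappa .
\]
\end{defin}

If $N$ catches $B$, then it catches all $\kappa$-perturbations of $B$ in $N$ with $\kappa<\tau/2$. By Lemma~\ref{recurrence}, almost every line then meets $N$. The next proposition replaces a catching set by a much thinner one.

\begin{prop}\label{absorb}
Let $N$ catch the field $B$ of a smooth curve $W$, and assume that $B\ne0$ on $\partial N$. Let $T\subset N$ be a compact neighbourhood of $W$. Let $V\subset\bR^3\setminus W$ be an open set such that every nonconstant line through $\overline N$ meets $V$ or the interior of $T$.

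Then there is a section $S\subset V$, made of arbitrarily small discs, with the following property. For every compact neighbourhood $H$ of $\partial S$ there is a family of tubes $\alpha_j$, with Coulomb field $E$, and there is $\tau'>0$, such that every nonconstant recurrent $\tau'$-line of $B+E$ meets every neighbourhood of
\[
T\cup H\cup\bigcup_j\alpha_j .
\]
The $\alpha_j$ are segments normal to $S$ with midpoints on $S$, at least one on each disc. Their lengths, their cost, and the size of $E$ outside a given neighbourhood of $S$ can be made arbitrarily small.
\end{prop}

\begin{proof}
The zeros of $B$ in $\overline N$ form a compact subset of $N\setminus W$. By Sard's theorem, $\Omega$ omits a value on this set. Hence the set has an open neighbourhood $O$, with $\overline O\subset N\setminus W$, such that $B$ has a real potential near $\overline O$. Put
\[
L:=\overline N\setminus(O\cup\operatorname{int}T).
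\]
The line through a point of $L$ either enters $\operatorname{int}T$ or crosses the interior of a small disc in $V$ lying in a level set of $\Omega$. By compactness, finitely many discs suffice. We move them slightly into distinct levels, which makes them disjoint, and obtain $S$. By compactness again, there is $\tau_1>0$ such that every curve $x:\bR\to\bR^3\setminus W$ through $L$ with $|\dot x-B(x)|\le\tau_1$ meets $T\cup S$.

Choose $\psi$, nonzero on each disc, with $\psi\ge|B|+2$ on $S\setminus H$. Consider the slabs
\[
Q^-:=\{y+s\nu\mid y\in S,\ -2d\le s\le0\},\qquad Q^+:=\{y+s\nu\mid y\in S,\ 0\le s\le2d\}.
\]
For small $d$ their lateral faces lie in $H$. Approximate $\psi\,dA$ by a finite sum of point masses. This gives a family of normal segments of length $2d$ and of cost $O(\sqrt d)$. By Lemma~\ref{plates} and (C), taking first $d$ small and then the approximation fine, we achieve
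\begin{enumerate}
\item $(B+E)\cdot\nabla s\ge\frac12\min_S|B|$ on the faces $s=\pm2d$,
\item $(B+E)\cdot\nabla s\le-1$ on $S\setminus H$,
\item $|E|$ is as small as we wish, and in particular below $\frac12\min(\tau,\tau_1)$, outside $Q^-\cup Q^+$.
\end{enumerate}
Here $\tau$ is the constant with which $N$ catches $B$.

Let $\tau'<\frac12\min(\tau,\tau_1,1,\min_S|B|)$. Suppose that a nonconstant recurrent $\tau'$-line of $B+E$ avoids a neighbourhood of $T\cup H\cup\bigcup\alpha_j$. By 1 and 2, if it meets $Q^-$ then it stays there at all later times, and if it meets $Q^+$ then it was there at all earlier times. Both cases contradict (G), because $B$ has a real potential near the slabs and $E$ has one off the charges.

So the curve avoids the slabs. By 3 it then avoids $L$ as well. Being connected, it lies either in $O$ or outside $\overline N$. The first case contradicts (G). In the second case it is a recurrent $\tau$-line of $B$ which misses $N$, again a contradiction.
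\end{proof}

\section{Ergodicity}\label{Sect:Erg}

Our main result is the following.

\begin{thm}\label{main}
Let $W_0$ be a smooth Jordan curve with field $B_0$, let $\mathcal U$ be a bounded open neighbourhood of a connected Seifert surface of $W_0$, and let $\epsilon>0$. Then there is a Jordan curve $W\subset\mathcal U$ of Hausdorff dimension one which has a magnetic field $B$ with the following properties.
\begin{enumerate}
\item Almost every line of $B$ is defined for all times.
\item The flow of $B$ is ergodic: every measurable invariant set either has volume zero or has a complement of volume zero.
\item $\norm{B-B_0}_{L^1(\mathcal U)}+\sup_{\bR^3\setminus\mathcal U}|B-B_0|<\epsilon$.
\end{enumerate}
Moreover, $W$ is the uniform limit of smooth Jordan curves whose fields converge to $B$ in $L^1_{\rm loc}(\bR^3)$ and locally uniformly off $W$.
\end{thm}

\begin{cor}
For this wire and almost every $x$, both halves of the line through $x$ are dense in $\bR^3$. For any two sets $A,A'$ of finite positive volume and almost every $x$,
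\[
\lim_{t\to\infty}\frac{\int_0^t\mathbf 1_A(\phi_sx)\,ds}{\int_0^t\mathbf 1_{A'}(\phi_sx)\,ds}=\frac{\vol A}{\vol A'} .
\]
\end{cor}

\begin{proof}
An ergodic flow whose orbits are null sets is conservative. Thus Hopf's ratio ergodic theorem \cite{Aa} applies in both time directions. Density follows by letting $A$ run through a countable base of balls.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We detect ergodicity by solving the equation $B\cdot\nabla g=f$ approximately. This condition survives $L^1_{\rm loc}$-small changes of the field, wherever the new wires are placed.

\begin{lem}\label{criterion}
Let $B$ be the field of a system or of a Jordan curve, and assume that almost every line is defined for all times. Then for every measurable invariant set $Y$ and all $f,g\in C_c^\infty(\bR^3)$,
\[
\Big|\int_Yf\,dx\Big|\le\norm{B\cdot\nabla g-f}_1 .
\]
\end{lem}

\begin{proof}
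Integrate the identity $g\circ\phi_1-g=\int_0^1(B\cdot\nabla g)\circ\phi_t\,dt$ over $Y$. Since $B\cdot\nabla g\in L^1$ and the flow preserves volume, we get $\int_YB\cdot\nabla g\,dx=0$.
\end{proof}

\begin{prop}\label{mix}
Let a connected set $N$ catch the field $B$ of a system $\Gamma$. Let $f\in C_c^\infty(\bR^3)$ have integral zero, and let $\epsilon,\kappa>0$. Then one can add to $\Gamma$ finitely many circles in $N$, of diameter less than $\kappa$, such that the new field $B'$ is a $\kappa$-perturbation of $B$ in $N$ and
\[
\norm{B'\cdot\nabla g-f}_1<8\epsilon\qquad\text{for some }g\in C_c^\infty(\bR^3).
\]
\end{prop}

\begin{proof}
\emph{Step 1: The return map.} Cover $\{x\in N\setminus\Gamma\mid B(x)\ne0\}$ by countably many flow boxes in $N$, and choose their cross sections in distinct levels of $\Omega$. Almost every line meets one of these discs. Finitely many of them therefore form a section $S\subset N$ such that the integral of $|f|$ over the lines missing $S$ is less than $\epsilon$.

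By Lemma~\ref{recurrence}, the return map $R$ of $S$ and the return time $r$ are defined almost everywhere. The map $R$ is invertible and preserves $m:=|B|\,dA$. Both $R$ and $r$ are smooth on the open set $S^\circ$ of full measure where $R(y)$ is defined and $y,R(y)\notin\partial S$. In the coordinates $\phi_t(y)$, $0\le t<r(y)$, the volume is $dm\,dt$. Hence the function
\[
\hat f(y):=\int_0^{r(y)}f(\phi_ty)\,dt
\]
lies in $L^1(m)$ and satisfies $|\int\hat f\,dm|<\epsilon$.

For large $k$, partition $S$ modulo a null set into open cells $A_1,\dots,A_k$ of equal measure, all but $o(k)$ of which have diameter $o(1)$. For any integrable function, its averages over the cells converge to it in $L^1(m)$ as $k\to\infty$. So for large $k$ there are numbers $b_i$ with
\begin{equation}\label{eq:b}
\sum_ib_i=0,\qquad\sum_i\int_{A_i}|\hat f-b_i|\,dm<2\epsilon .
\end{equation}

\emph{Step 2: A cyclic permutation.} Let $\lambda(y,z)$ be the infimum of the lengths of paths from $y$ to $z$ in $N$. This function is continuous and bounded on $S\times S$. For a permutation $\sigma$ of $\{1,\dots,k\}$ put
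\[
\mu:=\sum_i\frac{m|_{RA_i}\otimes m|_{A_{\sigma(i)}}}{m(A_i)},\qquad\Delta:=\int\langle\lambda\rangle\,d\mu .
\]
We claim that, for large $k$, there is a \emph{cyclic} $\sigma$ for which $\Delta$ is as small as we wish.

Fix a partition of $S$ into sets $Q_1,\dots,Q_l$ of $\lambda$-diameter less than $\delta$. For each $i$ choose $(a_i,a_i')$ maximizing $m(A_i\cap Q_{a_i}\cap R^{-1}Q_{a_i'})$. By the $L^1$ convergence above, these intersections fill $S$ up to measure $o(1)$. As $R$ preserves $m$, the numbers $\#\{i\mid a_i=a\}$ and $\#\{i\mid a_i'=a\}$ differ by $o(k)$ for each $a$. So some permutation satisfies $a_{\sigma(i)}=a_i'$ with only $o(k)$ exceptions.

If $i$ and $j$ lie in different cycles and $a_i'=a_j'$, we exchange $\sigma(i)$ and $\sigma(j)$. This merges the two cycles and keeps the number of exceptions. Eventually at most $l$ cycles remain, and we merge them by at most $l$ further exchanges. Both marginals of $\mu$ equal $m$, so now $\Delta\le\langle\delta\rangle m(S)+o(1)$. This proves the claim.

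Fix $k$ and $\sigma$. By \eqref{eq:b} there are constants $c_i$ with
\[
c_{\sigma(i)}=c_i+b_i\qquad\text{for all }i.
\]

\emph{Step 3: A solution with jumps along $S$.} Choose $0<\theta<\frac12$ with $2\theta\,m(S)\max|c_i|<\epsilon$. On each of the disjoint open sets $P_{ij}:=R(A_i\cap S^\circ)\cap A_j\cap S^\circ$ choose a smooth compactly supported function between $0$ and $|B|$, with integral $(1-\theta)m(P_{ij})$ against $dA$. The sum $\psi$ of these functions satisfies
\begin{equation}\label{eq:psi}
\int_{RA_i}\psi\,dA=\int_{A_j}\psi\,dA=(1-\theta)\frac{m(S)}k,\qquad\int_S(|B|-\psi)\,dA=\theta\,m(S).
\end{equation}
Take $\beta\in C_c^\infty\big(S^\circ\cap\bigcup A_i\big)$ with values in $[0,1]$, equal to $1$ near $\supp\psi\cup R^{-1}(\supp\psi)$, and such that
\[
\int_S(1-\beta(y))\int_0^{r(y)}|f(\phi_ty)|\,dt\,dm<\epsilon .
\]
For $y\in A_i$ near $\supp\beta$, cut off $f(\phi_ty)$ near $t=0$ and $t=r(y)$. Then add a multiple of a bump function in $t$, so that the resulting smooth function $\tilde f(y,t)$ has $t$-integral $b_i$. By \eqref{eq:b} this can be done with $\iint\beta|\tilde f-f|\,dt\,dm<3\epsilon$. Define
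\[
g_0(\phi_ty):=\beta(y)\Big(c_i+\int_0^t\tilde f(y,t')\,dt'\Big),\qquad y\in A_i,\quad0<t<r(y),
\]
and $g_0:=0$ elsewhere. This function has compact support and is smooth off $S$. There it satisfies
\[
\norm{B\cdot\nabla g_0-f}_{L^1(\bR^3\setminus S)}<5\epsilon .
\]
On the sides $s>0$ and $s<0$ of $S$ it agrees with smooth functions $g_+$ and $g_-$, defined on a full neighbourhood of $S$. They are bounded by $\max|c_i|$ and vanish near $\partial S$. Moreover,
\begin{equation}\label{eq:const}
g_+=c_j\ \text{ near }A_j\cap\supp\psi,\qquad g_-=c_{\sigma(i)}\ \text{ near }RA_i\cap\supp\psi .
\end{equation}

\emph{Step 4: Removing the jumps.} Let $\chi$ increase smoothly from $0$ to $1$ on $[-\frac12,\frac12]$ and be constant on either side. Put $g_1:=g_-+\chi(s/d)(g_+-g_-)$ in the layer $|s|\le d$, and $g_1:=g_0$ outside it. Then $g_1\in C_c^\infty(\bR^3)$, and $\norm{\nabla g_1}_1$ stays bounded as $d\to0$. In the layer,
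\[
(B-F_d)\cdot\nabla g_1=\big(|B(y)|-\psi(y)\big)\frac{\chi'(s/d)}d\,(g_+-g_-)+O(1).
\]
By \eqref{eq:psi}, the choice of $\theta$ and Lemma~\ref{plates}, we obtain for small $d$
\begin{equation}\label{eq:g1}
\norm{(B+E_d)\cdot\nabla g_1-f}_1<7\epsilon .
\end{equation}
Also $E_d=O(d^{1/3})$ outside $N$.

\emph{Step 5: Passing to wires.} By \eqref{eq:psi}, the measure
\[
\mu':=\sum_i\frac{(\psi\,dA)|_{RA_i}\otimes(\psi\,dA)|_{A_{\sigma(i)}}}{(1-\theta)\,m(A_i)}\ \le\ 2\mu
\]
has both marginals equal to $\psi\,dA$. Approximate it weakly by a finite sum $\sum\Phi_j\delta_{(y_j,z_j)}$ of atoms in its support, with the $y_j$ distinct and the $z_j$ distinct. Join $p_j:=y_j-d\nu(y_j)$ to $q_j:=z_j+d\nu(z_j)$ by disjoint polygonal arcs $\alpha_j\subset N\setminus\Gamma$ of length at most $\lambda(y_j,z_j)+3d$.

For a fine approximation, these tubes have cost at most $2\Delta+O(\sqrt d)$. By (C), their Coulomb field $E$ is uniformly close to $E_d$ outside $N$, and \eqref{eq:g1} holds with $E$ in place of $E_d$.

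By \eqref{eq:const}, the function $g_1$ equals one and the same constant $c^{(j)}$ near both ends of $\alpha_j$. Let $\zeta_j$ be a smooth function, equal to $1$ near $\alpha_j$ and supported in its $a$-neighbourhood, with $|\nabla\zeta_j|=O(1/a)$. Put
\[
g:=g_1+\sum_j\zeta_j\,(c^{(j)}-g_1).
\]
Then $\norm{\nabla g-\nabla g_1}_1=O(a)$. The field $B+E$ is bounded on $\supp(g-g_1)$, uniformly as $a\to0$. So for small $a$ we have $\norm{(B+E)\cdot\nabla g-f}_1<7\epsilon$, and $\nabla g$ vanishes near the arcs.

Now replace the tubes by the circles of Lemma~\ref{tubes}. Their fields converge to $E$ uniformly on $\supp\nabla g$, which gives the required estimate. The spanning discs of the circles lie in $N$. Hence the result is a $\kappa$-perturbation in $N$, provided that $\Delta$ and $d$ were chosen small enough.
\end{proof}

We construct the wire by alternating Propositions~\ref{mix} and~\ref{absorb}. Take a countable $L^1$-dense subset of $\{f\in C_c^\infty(\bR^3)\mid\int f=0\}$, and let $(f_n)_{n\ge0}$ list each of its elements infinitely often. Let $D_n$ be the ball of radius $n+1$ about the origin.

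Stage $n$ consists of a smooth embedding $\gamma_n:S^1\to\bR^3$, with image $W_n$ and field $B_n$, and of bounded connected open sets with $W_n\subset N_n'\Subset N_n$. For $n\ge1$ we require $\overline{N_n}\subset N_{n-1}$, and we also construct a continuous map $\pi_n:\overline{N_n}\to S^1$. These maps serve to keep the limit curve injective. On $\overline{N_n}$ we use the metric
\[
\rho_n(x,y):=|x-y|+\sum_{i=1}^n\dist\big(\pi_i(x),\pi_i(y)\big).
\]
Put $\delta_0:=1+\operatorname{diam}\mathcal U$ and $\delta_n:=2^{-n}$ for $n\ge1$. The conditions on stage $n$ are:
\begin{itemize}
\item[(a)] $N_n'$ catches $B_n$, and $\partial N_n'$ has volume zero.
\item[(b)] For $M=N_n'$ and for $M=N_n$, every point of $M$ can be joined to $W_n$ by a path in $M$ of $\rho_n$-diameter less than $\delta_n$.
\item[(c)] If $n\ge1$, then $\dist(\pi_n(\gamma_n(\xi)),\xi)<\delta_n$ for all $\xi\in S^1$, and $\overline{N_n}$ is covered by balls whose radii satisfy $\sum r_i^{1+1/n}<1/n$.
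\end{itemize}
For $n=0$ we take two small metric neighbourhoods of the Seifert surface. Then (a) follows from (G) and the fact that the boundary of a metric neighbourhood of a compact set is a null set.

\begin{lem}\label{step}
Given stage $n$ and $\kappa_n>0$, there is a stage $n+1$ such that
\begin{itemize}
\item[(d)] $\rho_n(\gamma_{n+1}(\xi),\gamma_n(\xi))<7\delta_n$ for all $\xi\in S^1$,
\item[(e)] $B_{n+1}$ is a $\kappa_n$-perturbation of $B_n$ in $N_n$,
\item[(f)] $\norm{B_{n+1}\cdot\nabla g_n-f_n}_1<2^{-n}$ for some $g_n\in C_c^\infty(\bR^3)$,
\item[(g)] there is a compact set $K_n\subset D_n$ with $\vol(D_n\setminus K_n)<3\cdot2^{-n}$ whose $B_{n+1}$-lines exist and avoid $\overline{N_{n+1}}$ for $|t|\le n$.
\end{itemize}
\end{lem}

\begin{proof}
We change the field finitely many times. Each change can be made arbitrarily small. We always take it so small that (e) and all strict inequalities obtained before remain valid.

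\emph{Step 1: Solving two equations.} Choose an open ball $U$ and a function $\chi\in C_c^\infty(N_n'\setminus W_n)$, equal to $1$ on $\overline U$, with
\begin{equation}\label{eq:chi}
\vol(\supp\chi)+2n\norm{B_n\cdot\nabla\chi}_1<2^{-n}.
\end{equation}
This holds for a standard cutoff at a sufficiently small scale. Choose $f^*\in C_c^\infty(\bR^3)$ with integral zero such that $f^*\ge0$ outside $U$ and $f^*\ge1$ on $D_n\setminus U$. Apply Proposition~\ref{mix} in $N_n'$, first to $f_n$ and then to $f^*$, so that both approximate equations hold with error less than $2^{-n}$.

Next we remove any zeros of the resulting field $X$ from $\partial N_n'$. Take three short disjoint segments in the three coordinate directions, close to a point of $N_n'$ off the wires. Their Coulomb fields $E^1,E^2,E^3$ are linearly independent near $\partial N_n'$. Indeed, up to a scalar factor they approximate the columns of the dipole matrix $3ee^T-I$, $|e|=1$. The field $X+\sum v_iE^i$ vanishes at $x$ only if $v=-(E^1,E^2,E^3)^{-1}X(x)$. By (a), the vectors $v$ arising from $x\in\partial N_n'$ form a null set. We choose a small $v$ outside this set and apply Lemma~\ref{tubes}, reversing a segment when $v_i<0$.

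Finally, join all the added circles to $W_n$ by Lemma~\ref{joining}. For this we use the paths in $N_n'$ given by (b), put in general position. We obtain a smooth Jordan curve $W'$ whose field, denoted by $B$ in this proof, is caught by $N_n'$ and has no zero on $\partial N_n'$.

We parametrize $W'$ by a map $\gamma'$ that differs from $\gamma_n$ only on tiny intervals around the feet of the bands. Then $\rho_n(\gamma',\gamma_n)<2\delta_n$. Since $W'$ contains $W_n$ except for tiny arcs, (b) holds for $W'$ with the bound $2\delta_n$.

\emph{Step 2: The lines to be protected.} Let $Y$ be the invariant set of points whose whole $B$-line misses $U$. Lemma~\ref{criterion} gives
\[
\vol(Y\cap D_n)\le\int_Yf^*\,dx<2^{-n}.
\]
If $x\notin\supp\chi$ and its line meets $\overline U$ at a time $|t|\le n$, then $\int_{-n}^n|B\cdot\nabla\chi|(\phi_tx)\,dt\ge1$. Since \eqref{eq:chi} still holds for $B$, the points whose lines meet $\overline U$ during $[-n,n]$ have volume less than $2^{-n}$.

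Hence there is a compact set $K_n\subset D_n$ with $\vol(D_n\setminus K_n)<3\cdot2^{-n}$ such that
\[
C:=\bigcup_{|t|\le n}\phi_t(K_n)
\]
is compact and disjoint from $W'\cup Y\cup\overline U$. Every line through a point $x\in\overline{N_n'}$ meets $N_n\setminus C$: it does so at $x$ if $x\in Y$, and in $U$ otherwise.

\emph{Step 3: The discs and the map $\pi_{n+1}$.} Let $T_a$ be the closed $a$-neighbourhood of $W'$. Near $W'$, let $p(x)\in S^1$ be the $\gamma'$-parameter of the nearest point of $W'$. Choose $\eta>0$ so small that
\begin{itemize}
\item $T_{3\eta}$ is a tubular neighbourhood contained in $N_n'\setminus C$,
\item subsets of $\overline{N_n}$ of diameter at most $10\eta$ have $\rho_n$-diameter less than $\delta_{n+1}/4$, and $p$ varies by less than $\delta_{n+1}/4$ on such subsets of $T_{3\eta}$,
\item $T:=T_{2\eta}$ is covered by balls with $\sum r_i^{1+1/(n+1)}<\frac1{3(n+1)}$.
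\end{itemize}
The last condition can be met because $O(1/\eta)$ balls of radius $4\eta$ suffice.

Apply Proposition~\ref{absorb} to $N_n'$, $T$ and $V:=N_n\setminus(C\cup T_\eta)$. We get a section $S$ whose discs have diameter less than $\eta$. Let $T^+\subset T_{3\eta}$ be the union of $T$ with the discs that meet $T$, and call the other discs \emph{remote}.

Join each remote disc to $T^+$ by a polygonal arc in $N_n$ of $\rho_n$-diameter less than $3\delta_n$, which we call its \emph{stem}. To find it, take a path to $W'$ from Step 1, stop it at its first contact with $T^+$, and lead it around the other remote discs. By general position, the stems can be chosen disjoint and meeting $T\cup S$ only at their ends.

Let $Z_0$ be the union of $T$, $S$ and the stems. Define $\pi_{n+1}:=p$ on $T^+$, and extend it continuously to $Z_0$ by making it constant on each stem together with its disc. Then extend it continuously to a neighbourhood of $Z_0$.

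The lines meeting the stems form a null set. We may therefore shrink $K_n$, keeping its volume bound, so that $C\cap Z_0=\emptyset$.

\emph{Step 4: The new wire.} Let $H$ be a thin closed metric neighbourhood of $\partial S$, covered by balls with $\sum r_i^{1+1/(n+1)}<\frac1{3(n+1)}$. Take the segments $\alpha_j$ and the field $E$ from Proposition~\ref{absorb}, with $E$ very small near $C$ and outside $N_n$.

In each disc of $S$, draw a finite connected graph. It should contain the boundary of the disc, the midpoints of the segments and the ends of the stems that lie on the disc, and a point of $T$ if the disc meets $T$. Let $Z$ be the union of $T$, $H$, the segments, the stems and these graphs. It is compact and connected, and it lies as close to $Z_0$ as we wish.

Let $N_{n+1}'$ and $N_{n+1}$ be the open $a$- and $2a$-neighbourhoods of $Z$. For small $a$, the set $\overline{N_{n+1}}$ lies in $N_n\setminus C$ and in the domain of $\pi_{n+1}$. It also has the covering required in (c), because $Z$ is the union of $T\cup H$ with finitely many rectifiable arcs.

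Replace the segments by circles as in Lemma~\ref{tubes}, and join each circle to $W'$ as in Lemma~\ref{joining}, all inside $N_{n+1}'$. Each joining arc closely follows this route in $Z$: along the segment to its disc, through the graph, along the stem if the disc is remote, through a second graph if necessary, and radially in $T$ to $W'$. Parametrizing as in Step 1, we obtain $\gamma_{n+1}$.

Outside $N_{n+1}'$, the field $B_{n+1}$ differs from $B+E$ by the gradient of a real function, and this gradient is as small as we like. So Proposition~\ref{absorb} gives (a). Conditions (e) and (f) hold because all changes were small. Condition (g) holds because $B_{n+1}$ is uniformly close to $B$ near $C$.

Each route has $\rho_n$-diameter less than $4\delta_n$, which together with Step 1 gives (d). Along each route $\pi_{n+1}$ varies by less than $\delta_{n+1}/2$, if $H$ and the segments are small enough. Since $\pi_{n+1}(\gamma'(\xi))=\xi$, this proves the first part of (c).

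It remains to check (b). Every stem is followed closely by the new wire, because every disc carries a segment. Every other point of $Z$ can be joined inside $Z$ to a stem or to $W'$ by a path of diameter less than $10\eta$. Along such a path $\pi_{n+1}$ varies by less than $\delta_{n+1}/2$. For small $a$ this yields (b).
\end{proof}

We can now pass to the limit. Apply Lemma~\ref{step} repeatedly. Condition (f) is open under $L^1_{\rm loc}$-small changes of the field, and (g) is open under changes that are uniformly small outside $N_{n+1}$. We may therefore let the $\kappa_n$ decrease so fast that (f) and (g) hold, for every $n$, also for the limit
\[
B:=\lim_{n\to\infty}B_n\in L^1_{\rm loc}(\bR^3),
\]
and that assertion 3 of the theorem holds.

By (d), the $\gamma_n$ converge uniformly to a continuous map $\gamma$. By (b), its image is $W=\bigcap_n\overline{N_n}$. Since $\rho_n\le\rho_i$ for $i\ge n$, conditions (c) and (d) give
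\[
\dist\big(\pi_n(\gamma(\xi)),\xi\big)\le\delta_n+7\sum_{i\ge n}\delta_i=15\cdot2^{-n}\qquad(n\ge1).
\]
Hence $\gamma$ is injective, and $W$ is a Jordan curve. The coverings in (c) show that its Hausdorff dimension is one.

By (e), the harmonic fields $B_n$ converge uniformly outside every neighbourhood of $W$. So $B$ is smooth off $W$ and tends to zero at infinity. The $L^1_{\rm loc}$ convergence gives $\dv B=0$ on $\bR^3$. A loop in $\bR^3\setminus W$ has the same linking number with $W$ as with $W_n$ for large $n$. Thus $B$ is the magnetic field of $W$ in the sense of Definition~\ref{def:field}.

By the Borel--Cantelli lemma, almost every point lies in $K_n$ for all large $n$. By (g), its line is defined for all times. This is assertion 1.

Finally, let $Y$ be measurable and invariant. Lemma~\ref{criterion} and (f) give $|\int_Yf_n\,dx|<2^{-n}$ for all $n$. By the choice of the sequence $(f_n)$, it follows that $\int_Yf\,dx=0$ for every $f\in C_c^\infty(\bR^3)$ with integral zero. Therefore $\mathbf 1_Y$ is constant almost everywhere. This is assertion 2, and Theorem~\ref{main} is proved. \qed

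\section{Conclusion and further remarks}\label{Sect:Concl}

A single closed wire with a unit current can generate magnetic lines which are equidistributed in space. By assertion 3 of Theorem~\ref{main}, this can happen while the field outside a thin neighbourhood of a flat disc is arbitrarily close to that of a circular current.

The loss of regularity comes from Lemma~\ref{tubes}. A solenoid of radius $a$, length $\ell$ and flux $\Phi$ uses wire of length $2\Phi\ell/a$, and the proof needs $a\to0$ at every stage. The smooth curves $W_n$ share the behaviour of $W$ only over finite times. For example, given a ball and $\epsilon>0$, for large $n$ the line of $B_n$ through a point of the ball is $\epsilon$-dense in the ball, except for a set of points of volume less than $\epsilon$. This follows from the corollary and the locally uniform convergence $B_n\to B$.

We do not know whether a rectifiable wire, let alone a smooth one, can have a line which is dense in an open set. An affirmative answer by the present method would need versions of Propositions~\ref{absorb} and~\ref{mix} in which the added lengths are summable.

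\begin{thebibliography}{AGP}

\bibitem[Aa]{Aa} J.~Aaronson, \emph{An Introduction to Infinite Ergodic Theory}, Amer. Math. Soc., 1997.

\bibitem[AGP]{AGP} J.~Aguirre, J.~Gin\'e, D.~Peralta-Salas, Integrability of magnetic fields created by current distributions, \emph{Nonlinearity} 21 (2008).

\bibitem[AP]{AP} J.~Aguirre, D.~Peralta-Salas, Realistic examples of chaotic magnetic fields created by wires, \emph{Europhys. Lett.} 80 (2007).

\bibitem[AK]{AK} D.~V.~Anosov, A.~B.~Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, \emph{Trans. Moscow Math. Soc.} 23 (1970).

\bibitem[Di]{Di} P.~A.~M.~Dirac, Quantised singularities in the electromagnetic field, \emph{Proc. Roy. Soc. London A} 133 (1931).

\bibitem[EP]{EP} A.~Enciso, D.~Peralta-Salas, A problem of Ulam about magnetic fields generated by knotted wires, \emph{Ergodic Theory Dynam. Systems} 39 (2019).

\bibitem[FGS]{FGS} J.~Franklin, D.~Griffiths, D.~Schroeter, A taxonomy of magnetostatic field lines, arXiv:2601.00903 (2026).

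\bibitem[Ha]{Ha} P.~R.~Halmos, Approximation theories for measure preserving transformations, \emph{Trans. Amer. Math. Soc.} 55 (1944).

\bibitem[HPT]{HPT} H.~Hu, Ya.~Pesin, A.~Talitskaya, Every compact manifold carries a hyperbolic Bernoulli flow, in: \emph{Modern Dynamical Systems and Applications}, Cambridge Univ. Press, 2004.

\bibitem[La]{La} P.~D.~Lax, Approximation of measure preserving transformations, \emph{Comm. Pure Appl. Math.} 24 (1971).

\bibitem[Mc]{Mc} K.~L.~McDonald, Topology of steady current magnetic fields, \emph{Amer. J. Phys.} 22 (1954).

\bibitem[OU]{OU} J.~C.~Oxtoby, S.~M.~Ulam, Measure-preserving homeomorphisms and metrical transitivity, \emph{Ann. of Math.} 42 (1941).

\bibitem[Sa]{Sa} P.~G.~Saffman, \emph{Vortex Dynamics}, Cambridge Univ. Press, 1992.

\bibitem[Sl]{Sl} J.~Slepian, Lines of force in electric and magnetic fields, \emph{Amer. J. Phys.} 19 (1951).

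\bibitem[Ul]{Ul} S.~M.~Ulam, \emph{A Collection of Mathematical Problems}, Interscience, 1960.

\bibitem[Wi]{Wi} F.~W.~Wilson, On the minimal sets of non-singular vector fields, \emph{Ann. of Math.} 84 (1966).

\end{thebibliography}

\end{document}
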